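# The approach to jamming in random sequential adsorption of anisotropic particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomly rotated copies of a convex body arrive in $\mathbb R^d$ as a space-time Poisson process, and each is kept if it overlaps none kept earlier. It has been conjectured since about 1990 that the density satisfies $\rho(\infty)-\rho(t)\sim c_*t^{-1/n}$, where $n$ is the number of degrees of freedom of a particle. We prove that $t^{1/n}(\rho(\infty)-\rho(t))$ has a finite limit $c_*$ for every semialgebraic convex body in the plane, and for every smooth or strictly convex one in higher dimensions. We give a geometric criterion for $c_*>0$, and a Fréchet limit law for the saturation time of a large system. The conjecture follows for ellipses, rectangles and discorectangles of every aspect ratio ($n=3$), for spherocylinders in space ($n=5$), for nearly spherical ellipsoids, and for balls of random radius ($n=d+1$).

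## 1 Introduction

In random sequential adsorption (RSA), particles arrive one at a time at random positions, and a particle stays if it overlaps none already present; see the survey [5]. The density $\rho(t)$ of accepted particles increases to a *jamming limit* $\rho(\infty)$. Our subject is the speed of this convergence when the particles have random orientations or sizes.

For equal spheres Feder [6] proposed the rate $t^{-1/d}$, and Pomeau [11] and Swendsen [15] supported it heuristically. Swendsen expected the same rate for randomly oriented particles. Talbot, Tarjus and Schaaf [16] found $t^{-1/3}$ instead, for ellipses in the plane. The same exponent was then predicted or observed for squares [19], rectangles [18], discorectangles [20] and discs of random radius [17]. The resulting conjecture is that
$$\rho(\infty)-\rho(t)\sim c_*\,t^{-1/n},\qquad 0<c_*<\infty, \tag{1.1}$$
where $n$ counts the degrees of freedom of one particle. It is used routinely to extrapolate simulations.

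The heuristic runs as follows. A hole with clearance $h$ has volume of order $h^n$ in the space of placements, so it survives until time $t$ with probability about $\exp(-cth^n)$. Then (1.1) follows if $h$ has a density that is finite and positive at zero. This hypothesis is the difficulty. A particle accepted in a small hole has a very concentrated distribution and may cut other holes, and each generation of such particles could contribute a factor $\log t$.

Rényi [12] solved the model for intervals on a line. Baule [2] analysed non-spherical particles with centres on a line, and found that the exponent there depends on the shape. For $d\ge2$, rigorous results include the existence of the jamming limit [8] and central limit theorems with finite input [10] and at saturation [14]. These concern large volumes rather than large times. We know of no published rigorous determination of the rate for non-spherical particles in $d\ge2$.

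Here we show that $t^{1/n}(\rho(\infty)-\rho(t))$ converges for a large class of shapes, and that the limit is positive if a certain finite arrangement of particles, a *cage*, exists. The general results are in Section 2. In Section 7 we construct cages, and so prove (1.1) for all the anisotropic planar shapes named above, for uniformly distributed radii, and for some shapes in space.

The method has parallels in Penrose [9]. There, rescaled marked point processes are coupled through one Poisson process. *Stabilization* then gives a pointwise limit, and a power-law tail for the radius of stabilization gives domination. We use stabilization with time in the place of distance, running RSA on a single input for all particle scales $r\in[1,2]$ at once. Sections 3 and 4 yield a time of stabilization, with a power-law tail, after which at most one more particle is accepted near the origin, whatever the value of $r$. A count of record values shows that only $s^{o(1)}$ local configurations occur at time $s$ as $r$ varies. Averaging over $r$ then supplies the density that the heuristic assumes (Section 5). Finite systems are treated in Section 6.

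## 2 Notation and results

Let $d\ge2$. Let $K\subset\mathbb R^d$ be compact and convex, with non-empty interior and centroid at the origin. We assume throughout that $K$ is *semialgebraic*, that is, a finite Boolean combination of sets given by polynomial inequalities. After a change of units, $K$ lies in the ball of radius $1/2$ about the origin.

Give $\mathbb O=\{OK:O\in SO(d)\}$ the image of Haar measure, and fix $\theta_0\in(0,1]$. The mark space $\mathbb M$ consists of the bodies $\theta g$, where $g\in\mathbb O$ and the *size* $\theta$ is independent of $g$ and uniform on $[\theta_0,1]$. Thus $\theta_0=1$ gives congruent particles.

A *placement* is an element $p=(x,g)$ of $\mathbb X=\mathbb R^d\times\mathbb M$. It represents the body $x+g$, with *centre* $x$. Let $\nu$ be the product of Lebesgue measure and the mark distribution, and let $\mathbb X_0$ be the set of placements of size $\theta_0$. Put
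$$n_0=\dim\mathbb X_0=d+\dim\mathbb O,\qquad n=\dim \mathbb X=n_0+\mathbf 1\{\theta_0<1\}.$$

Two bodies *overlap* if their interiors meet. The *input* is a Poisson process on $\mathbb X\times(0,\infty)$ with intensity $\nu(dp)\,dt$. An input is *accepted* if it overlaps no input accepted earlier; Lemma 4.1 shows that this is well defined. Let $\rho(t)$ be the mean number of centres per unit volume accepted by time $t\le\infty$. Let $\phi(t)$ be the probability that a placement at the origin, with an independent mark, overlaps nothing accepted by time $t$.

We need one of the following assumptions.

- **A1:** $d=2$.
- **A2:** $K$ is smooth: each boundary point has a unique supporting hyperplane.
- **A3:** $K$ is strictly convex.

**Theorem 2.1.** *Suppose A1, A2 or A3 holds. There is $c_*\in[0,\infty)$ such that, as $t\to\infty$,*
$$t^{1/n}\big(\rho(\infty)-\rho(t)\big)\to c_*,\qquad t^{1+1/n}\phi(t)\to c_*/n.$$

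For $p=(x,g)$ and $r>0$, let $E_r(p)=x+rg$ be the body of $p$ at *scale* $r$. Define
$$D(p,q)=\inf\{r>0:E_r(p)\cap E_r(q)\neq\emptyset\}.$$
Then $p$ and $q$ overlap at scale $r$ exactly when $D(p,q)<r$. We say that a family of covectors *spans positively* if the origin is interior to its convex hull.

**Definition 2.1.** A *cage* is a placement $p\in\mathbb X_0$ and a finite set $\sigma\subset\mathbb X_0$ of *obstacles* with the following properties at scale 1.

- **C1:** The obstacles are pairwise disjoint.
- **C2:** $p$ is the only element of $\mathbb X_0$ that meets $p$ and overlaps no obstacle.
- **C3:** Exactly $n_0+1$ obstacles $q$ touch $p$. The function $D$ is $C^1$ near each such pair $(p,q)$, and the differentials at $p$ of these functions $D(\cdot,q)$ on $\mathbb X_0$ span positively.

**Theorem 2.2.** *In Theorem 2.1, if a cage exists then $c_*>0$, so that (1.1) holds.*

For $\lambda\in\mathbb N$, run the same process on the torus $(\mathbb R/\lambda\mathbb Z)^d$, and let $J_\lambda$ be the time of the last acceptance.

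**Theorem 2.3.** *Suppose A1, A2 or A3 holds, and let $y>0$. As $\lambda\to\infty$, the number of particles accepted on the torus after time $y\lambda^{dn}$ converges in law to a Poisson variable with mean $c_*y^{-1/n}$. In particular,*
$$P[J_\lambda\le y\lambda^{dn}]\to\exp(-c_*y^{-1/n}).$$

**Remarks.** The stabilization in [9, 10, 14] bounds the distance over which the input matters. We also need to bound the time during which it matters, simultaneously for all scales. The chains in Lemma 4.1 come from [10]. Shielding a region by cells that saturate regardless of their surroundings is an idea from [8, 14]. Lemma 4.3(b) is a quantitative version of that local saturation.

The picture of a last hole bounded by $n+1$ constraints is the one behind the heuristics of [16, 17, 20]. Condition C3 is known in robotics as a positive grip [7]. The number of trials needed for saturation was studied by Cieśla [4].

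We do not claim that $c_*>0$ for every $K$, and we do not evaluate $c_*$. Polytopes in $d\ge3$ are not covered. For strongly eccentric ellipsoids in space we obtain the limit but not its positivity.

Below, $C$ and $c$ are positive constants that may change from line to line. They may depend on fixed parameters, but never on times or scales.

## 3 The geometry of largest holes

We regard $\mathbb O$ as a compact smooth semialgebraic submanifold of a Euclidean space, by recording the moments of order at most $N$ of each body. Rotations act linearly on these vectors. For large $N$ the stabilizer of the vector of $K$ is the rotation group of $K$, since a decreasing sequence of compact Lie groups is eventually constant. Thus $\mathbb X=\mathbb R^d\times\mathbb O\times[\theta_0,1]$ has a Euclidean metric, and $\nu$ has a continuous positive density with respect to $n$-dimensional volume.

For $p=(x,g)$ and $q=(y,g')$, the number $D(p,q)$ is the gauge of $y-x$ with respect to the body $g-g'$. Hence $\min(3,D)$ is Lipschitz, and
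$$|x-y|\le D(p,q)\le C|x-y|. \tag{3.1}$$
For a family $\sigma$ of placements and a compact set $W\subset\mathbb R^d$, put
$$f_\sigma(p)=\min\Big(3,\min_{q\in\sigma}D(p,q)\Big),\qquad \Psi_W(\sigma)=\max_{p\in W\times\mathbb M}f_\sigma(p).$$
A placement attaining this maximum is a *maximizer*. The functions $f_\sigma$ have a common Lipschitz constant $C_0$, and $\Psi_W$ is Lipschitz on each $\mathbb X^j$.

The first lemma says that the derivative of $\Psi_W$ determines where a maximizer is touched.

**Lemma 3.1.** *Let $\Psi_W$ be differentiable at $\sigma=(q_1,\dots,q_j)$, with $R=\Psi_W(\sigma)\in(0,3)$. There is a non-empty index set $I$, and for $i\in I$ there are numbers $\gamma_i>0$, unit vectors $u_i$ and points $x_i$, such that:*

*(i) If each $q_i$ moves rigidly with velocity field $v_i$, the derivative of $\Psi_W$ is $\sum_{i\in I}\gamma_i\,u_i\cdot v_i(x_i)$.*

*(ii) For every maximizer $p$ and every $i\in I$, the point $x_i$ lies on the boundaries of $E_R(p)$ and $E_R(q_i)$, and these bodies have outer normals $u_i$ and $-u_i$ there.*

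*(iii) If some maximizer has its centre in the interior of $W$, then $\sum\gamma_iu_i=0$ and $\sum\gamma_i\,x_i\wedge u_i=0$.*

*Proof.* Fix a maximizer $p$, and call $i$ active if $D(p,q_i)=R$. For active $i$, let $Z_i=E_R(p)\cap E_R(q_i)$, and let $u_i$ be the unit normal of a separating hyperplane, pointing towards $q_i$. Since $Z_i$ is compact and convex, the functionals
$$v\mapsto\gamma\,u_i\cdot v(x),\qquad \gamma\ge0,\ x\in Z_i,$$
form a closed convex cone $\mathcal C_i$ in the dual of the space of rigid velocity fields. For inactive $i$ put $\mathcal C_i=\{0\}$.

Suppose $u_i\cdot v_i>0$ on $Z_i$ for every active $i$, and run the motions for a short time $\varepsilon$. Points of $E_R(q_i)$ near $Z_i$ end at least $c\varepsilon$ beyond the hyperplane. Its other points stay a fixed distance from $E_R(p)$. So $f_\sigma(p)$ grows by at least $c\varepsilon$, and the derivative of $\Psi_W$ is positive.

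Adding small translations along the $u_i$, we see that the derivative is non-negative on the dual cone of $\prod_i\mathcal C_i$. By the bipolar theorem it is a non-zero element of $\prod_i\mathcal C_i$. This gives (i), and (ii) for the chosen $p$.

Testing the derivative on translations of $q_i$ recovers $I$, $\gamma_i$ and $u_i$. Testing it on rotations recovers $x_i\wedge u_i$, and hence the line $x_i+\mathbb Ru_i$. This line meets the supporting hyperplane of $E_R(q_i)$ with outer normal $-u_i$ only at $x_i$. So none of these objects depends on $p$, which proves (ii).

In case (iii), applying one small rigid motion to all the $q_i$ cannot decrease $\Psi_W$, because the maximizer can follow it. So the derivative along every common motion vanishes. $\square$

A *packing at scale $r$* is a family of placements no two of which overlap at that scale.

**Lemma 3.2.** *Suppose A1, A2 or A3 holds. For $\nu^j$-almost every $\sigma$ the following is true. If $R=\Psi_W(\sigma)\in(0,3)$ and $\sigma$ is a packing at scale $R$, then any two maximizers with centres in the interior of $W$ overlap at scale $R$.*

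*Proof.* By Rademacher's theorem we may apply Lemma 3.1. Suppose the bodies $E=E_R(p)$ and $E'=E_R(p')$ of two such maximizers do not overlap. Both have outer normal $u_i$ at $x_i$, for each $i\in I$. Under A2 the point $x_i-\varepsilon u_i$ is interior to both for small $\varepsilon$, a contradiction.

The normal cone of $E$ at a point contains no line. So by (iii), the points $x_i$ are not all equal. Hence $E\cap E'$ is a convex subset of $\partial E$ with more than one point, which contradicts A3.

Now let $d=2$. Then $E\cap E'$ is a segment $[a,b]$. At its relative interior points the normals of $E$ and $E'$ are opposite, so $\{x_i:i\in I\}=\{a,b\}$.

Two Lipschitz functions have equal derivatives almost everywhere on the set where they agree. We may therefore assume that $D(q_i,q_l)=R$ implies $I\subset\{i,l\}$. If $x_i=x_l$ for distinct $i,l\in I$, then $D(q_i,q_l)=R$, and all the contact points coincide, which is false. So after relabelling, $I=\{1,2\}$, $x_1=a$ and $x_2=b$. By (iii),
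$$u_2=-u_1=(b-a)/|b-a|.$$
Thus $E$ lies in the closed strip bounded by the perpendiculars to $[a,b]$ at its ends. The bodies $E_R(q_1)$ and $E_R(q_2)$ lie on the two sides of this strip, and $[a,b]$ is an edge (a maximal boundary segment) of $E$.

Being semialgebraic, $K$ has finitely many edges. Discarding a null set, no two of the $q_i$ have parallel edges. Then one of the two bodies, say $E_R(q_2)$, meets the strip in a single point, namely $b$. So $[a,b]$ is the unique shortest segment between them.

A maximizer has size $\theta_0$, since shrinking it would increase $f_\sigma$. Hence $|b-a|/R$ is one of finitely many edge lengths. Also, $\operatorname{dist}(E_r(q_1),E_r(q_2))/r$ is strictly decreasing in $r$ where it is positive. It follows that $(R,p)$ lies in a finite set determined by $(q_1,q_2)$. By Fubini's theorem, after discarding another null set, no other $q_l$ touches $E$ at scale $R$.

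Translate $E$ slightly along the strip, away from the line through $a$ and $b$. It is now disjoint from every $E_R(q_l)$ with $l\ne1$. A further small translation along $u_2$ separates it from $E_R(q_1)$ as well. This gives a placement in $W\times\mathbb M$ with $f_\sigma>R$, a contradiction. $\square$

From now on we assume A1, A2 or A3. A *cell* is a cube $z+[0,1]^d$ with $z\in\mathbb Z^d$. Write $U^j=U+[-j,j]^d$ and $\Lambda_j=[-j,j+1]^d$. Write $\sigma\cap U$ for the members of $\sigma$ with centres in $U$. By (3.1), $\Psi_U(\sigma)$ depends only on $\sigma\cap U^3$. Fix $m$ such that a packing at any scale $r\ge1$ has at most $m$ centres in $\Lambda_4$.

Let $\Theta_U(\sigma)$ be the largest $r\le3$ such that $\sigma$, together with two more placements centred in $U$, can form a packing at scale $r$. This is a maximum of minima of values of $\min(3,D)$, and $\Theta_U\le\Psi_{U^1}$.

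**Lemma 3.3.** *There are $\alpha>0$ and $C$ such that the following hold for all $j\le2m$, $w\in(0,1/2]$, $r\in[1,2]$ and cells $Q,Q'$, with $U=Q\cup Q'$:*
$$\nu^j\{\sigma\in(Q^4\times\mathbb M)^j:|\Psi_Q(\sigma)-r|\le w\}\le Cw^\alpha, \tag{3.2}$$
$$\nu^j\{\sigma\in(U^4\times\mathbb M)^j:\Psi_{U^1}(\sigma)\in[\tfrac12,\tfrac52],\ \Psi_{U^1}(\sigma)-\Theta_U(\sigma)\le w\}\le Cw^\alpha. \tag{3.3}$$

*Proof.* Let $F$ be a continuous semialgebraic function on a compact semialgebraic set $Z\subset\mathbb X^l$, whose zero set $Z_0$ is null. We claim that $\nu^l\{|F|\le w\}\le Cw^\alpha$ for some $\alpha>0$. This is clear if $Z_0$ is empty. Otherwise, the Łojasiewicz inequality [3, Corollary 2.6.7] gives $\operatorname{dist}(z,Z_0)^N\le C|F(z)|$ for some $N$. The set $Z_0$ is bounded and semialgebraic, of dimension at most $ln-1$, so it is covered by $O(\varepsilon^{1-ln})$ balls of radius $\varepsilon$ [21, Chapter 5]. Its $\varepsilon$-neighbourhood therefore has measure $O(\varepsilon)$, which proves the claim.

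By the Tarski–Seidenberg theorem, $\Psi_Q$, $\Psi_{U^1}$ and $\Theta_U$ are semialgebraic. For (3.3), apply the claim to $\Psi_{U^1}-\Theta_U$, whose zero set is null by Lemma 3.2. When $Q^4$ and $(Q')^4$ are more than distance 3 apart, the measure in (3.3) does not depend on their relative position. So only finitely many cases arise.

By Lemma 3.1, the derivative of $\Psi_Q$ is non-zero almost everywhere on $\{0<\Psi_Q<3\}$, so its level sets there are null. Apply the claim to $\Psi_Q(\sigma)-\Psi_Q(\sigma')$, on the set where both values lie in $[\frac12,\frac52]$. This bounds the square of the left side of (3.2) by a constant times a power of $w$. $\square$

## 4 Stabilization at all scales

For each $r\in[1,2]$, run RSA on the same input, using the bodies $E_r(p)$. Let $X_t^r$ be the set of placements accepted by time $t$. A placement $p$ is *available* at time $t$ and scale $r$ if $f_{X_t^r}(p)\ge r$. Let $\mathcal F_t$ be generated by the input up to time $t$. By (3.1), overlapping placements have centres less than distance 2 apart.

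A *chain* is a sequence of inputs with decreasing arrival times and consecutive centres within distance 2. Let $A(L,T)$ be the event that every chain starting in $\Lambda_L$ by time $T$ stays in $\Lambda_{T^2}$. For $T^2\ge L$, this event depends only on the input in $\Lambda_{T^2+2}$ up to time $T$.

**Lemma 4.1.** *For fixed $L$ we have $P[A(L,T)^c]\le Ce^{-T}$. On $A(L,T)$, the set $X_T^r\cap\Lambda_L$ is determined by the inputs in $\Lambda_{T^2}$ up to time $T$. As a function of $r$, it changes only at values $D(p,q)$ with $p,q$ among these inputs.*

*Proof.* The expected number of chains with $j$ members, starting in $\Lambda_L$ by time $T$, is at most $|\Lambda_L|(CT)^j/j!$. For large $T$, a chain leaving $\Lambda_{T^2}$ has at least $T^2/4$ members. This gives the bound. The fate of an input is decided recursively by the overlaps among the inputs on chains starting from it. $\square$

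In particular, almost surely each map $r\mapsto X_t^r\cap\Lambda_L$ is a step function.

For a finite union of cells $W$, let $\omega_W(t)$ be $C_0$ times the largest distance from a point of $W\times\mathbb M$ to the set of inputs that arrive in $W\times\mathbb M$ by time $t$.

**Lemma 4.2.** *For all $r$ and $t$ we have $\Psi_W(X_t^r)\le r+\omega_W(t)$. For $\varepsilon>0$, the probability that $\omega_W(t)>t^{-1/n+\varepsilon}$ decays faster than any power of $t$, uniformly over sets $W$ with a bounded number of cells.*

*Proof.* An input $p$ that has arrived by time $t$ was either accepted or blocked. In both cases $f_{X^r_t}(p)<r$, and the Lipschitz property gives the first assertion. For $h\le1$, cover $W\times\mathbb M$ by $O(h^{-n})$ relative balls of radius $h$. Each is free of inputs up to time $t$ with probability at most $\exp(-cth^n)$. $\square$

Let $\mathcal T_U(T)$ be the event that, for *some* $r\in[1,2]$, two placements centred in $U$ are available at time $T$ and scale $r$ and do not overlap each other at that scale.

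**Lemma 4.3.** *There are $\delta>0$ and $C$ such that the following hold for $T\ge1$.*

*(a) For any cells $Q,Q'$, we have $P[\mathcal T_{Q\cup Q'}(T)]\le CT^{-\delta}$.*

*(b) For each cell $Q$ and $r\in[1,2]$ there is an event $B_Q(r,T)$ of probability at most $CT^{-\delta}$, determined by the input in $Q^4$. Off this event, $\Psi_Q(X_T^r)<r-1/T$, whatever the input outside $Q^4$.*

*Proof.* We may assume $T$ is large. Choose $M\ge2$ with $\alpha M/(2n)\ge2m+1$, and put
$$\delta=M^{-2m-1},\qquad s_i=T^{\delta M^i}\quad(0\le i\le2m+1),\qquad w_i=s_{i+1}^{-1/(2n)}.$$
Then $s_{2m+1}=T$ and $1/T\le w_i\le1/2$.

(a) Let $U=Q\cup Q'$, and let $r$ witness $\mathcal T_U(T)$. At most $2m$ particles are ever accepted in $U^4$ at scale $r$. So one of the $2m+1$ intervals $(s_i,s_{i+1}]$ contains no such acceptance. For this $i$, put $\sigma=X^r_{s_i}\cap U^4=X^r_{s_{i+1}}\cap U^4$. By Lemma 4.2,
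$$r\le\Theta_U(\sigma)\le\Psi_{U^1}(\sigma)\le r+\omega_{U^1}(s_{i+1}).$$
Hence either $\omega_{U^1}(s_{i+1})>w_i$, or some family of at most $2m$ inputs arriving by time $s_i$ lies in the set in (3.3) with $w=w_i$. Neither alternative mentions $r$. By Lemma 4.2 and the Mecke formula, their total probability is at most
$$Cs_i^{-1}+Cs_i^{2m}w_i^\alpha\le Cs_i^{-1}\le CT^{-\delta}.$$
Summing over $i$ gives (a).

(b) Let $B_Q(r,T)$ be the event that, for some $i\le2m$, either $\omega_Q(s_{i+1})>w_i$, or some family $\sigma$ of at most $m$ inputs arriving in $Q^4$ by time $s_i$ has $|\Psi_Q(\sigma)-r|\le w_i$. Its probability is bounded as in (a), using (3.2).

Suppose $\Psi_Q(X_T^r)\ge r-1/T$, and take an interval $(s_i,s_{i+1}]$ with no acceptance in $Q^4$. Then $\sigma=X^r_{s_i}\cap Q^4$ satisfies
$$r-1/T\le\Psi_Q(\sigma)\le r+\omega_Q(s_{i+1}),$$
so $B_Q(r,T)$ occurs. $\square$

The events $B_Q(r,T)$ are independent for cells that are congruent modulo $10\mathbb Z^d$. Hence, for fixed $k$ and $L$,
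$$P[B_Q(r,T)\text{ occurs for at least }k\text{ cells }Q\subset\Lambda_L]\le CT^{-\delta k/10^d}. \tag{4.1}$$

**Lemma 4.4.** *For every $b\ge1$ there is $k$ such that, for every fixed $L\in\mathbb N$, the following holds with probability at least $1-CT^{-b}$. For all $r\in[1,2]$, at most $k$ particles are accepted in $\Lambda_L$ after time $T$ at scale $r$.*

*Proof.* Put $\eta=T^{-b-8d-4}$. List the numbers $1$, $2$ and all values $D(p,q)\in[1,2]$, for pairs of inputs arriving in $\Lambda_{T^2}$ by time $T$. The mean number of such inputs is $O(T^{2d+1})$. For fixed $p$, the set of $q$ with $D(p,q)$ in a given subinterval of $[0,3]$ of length $2\eta$ has measure $O(\eta)$, since $D$ is a gauge. By the Mecke formula, two entries of the list lie within $\eta$ of each other with probability at most $CT^{8d+4}\eta=CT^{-b}$.

Suppose this does not happen, and that $A(L+3,T)$ occurs. Then every $r\in[1,2]$ is within $\eta$ of a point $r'\in(\eta/2)\mathbb Z\cap[1,2]$ with $X_T^{r'}\cap\Lambda_{L+3}=X_T^r\cap\Lambda_{L+3}$. If a cell $Q\subset\Lambda_L$ receives a particle after time $T$ at scale $r$, then
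$$\Psi_Q(X_T^{r'})\ge r\ge r'-1/T,$$
so $B_Q(r',T)$ occurs. More than $k$ particles occupy more than $k/m$ cells. By (4.1) and a union bound over $r'$, this has probability at most $C\eta^{-1}T^{-\delta k/(10^dm)}$. That is $O(T^{-b})$ for a value of $k$ independent of $L$. $\square$

Let $H(s)$ be the number of distinct sets $X_s^r\cap\Lambda_7$ as $r$ ranges over $[1,2]$.

**Lemma 4.5.** *For every $\varepsilon>0$ we have $\|H(s)\|_2\le Cs^\varepsilon$ for $s\ge1$.*

*Proof.* Let $\varepsilon\in(0,1)$, let $s$ be large, and put $T=s^\varepsilon$. Let $m_0$ bound the number of accepted centres in $\Lambda_7$. Take $k$ from Lemma 4.4 with $b=4m_0/\varepsilon$, and put $L=2k+9$. Let $G$ be the intersection of $A(L,T)$ with the event of that lemma. Then $P[G^c]\le Cs^{-4m_0}$. Counting subsets of the input gives $\|H(s)\|_4\le Cs^{m_0}$, so $\mathbb E[H(s)^2;G^c]\le C$.

Let $\Sigma=\{X_T^r\cap\Lambda_L:r\in[1,2]\}$. This family is $\mathcal F_T$-measurable, and by Lemma 4.1,
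$$\big\|\,|\Sigma|\,\mathbf 1_{A(L,T)}\big\|_2\le CT^{4d+2}. \tag{4.2}$$
On $G$, for each $r$, one of the shells $\Lambda_{j+2}\setminus\Lambda_j$, $j=7,9,\dots,2k+7$, receives no particle after time $T$. The later acceptances in $\Lambda_j$ are then found by starting from some $\sigma\in\Sigma$ and using only the inputs in $\Lambda_j$. There are at most $k$ of them.

Fix $\sigma$ and $j$. List the inputs in $\Lambda_j$ during $(T,s]$ in order of arrival as $p_1,\dots,p_N$. Suppose that at some scale $r$ the first $l$ acceptances have indices $i_1<\dots<i_l$, and put $i_0=0$. The next acceptance corresponds to the first term that is at least $r$ in the sequence
$$f_{\sigma\cup\{p_{i_1},\dots,p_{i_l}\}}(p_i),\qquad i_l<i\le N. \tag{4.3}$$
That term is a strict upper record. Let $\Gamma_{\sigma,j}$ be the largest number of strict records in (4.3), over all $l<k$ and all choices of indices. As $r$ varies, at most $(1+\Gamma_{\sigma,j})^k$ sequences of at most $k$ acceptances can occur. Hence on $G$,
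$$H(s)\le\sum_{\sigma\in\Sigma}\sum_j(1+\Gamma_{\sigma,j})^k.$$

For fixed indices, the terms of (4.3) are independent and identically distributed given $\mathcal F_T$, $N$ and $p_{i_1},\dots,p_{i_l}$. If ties are broken at random, the record indicators are independent with means $1,1/2,1/3,\dots$ [13]. So the number $Y$ of strict records satisfies $\mathbb E[2^Y\mid\mathcal F_T,N]\le N+1$. There are at most $(N+1)^k$ choices of indices, and therefore
$$\mathbb E[2^{\Gamma_{\sigma,j}}\mid\mathcal F_T]\le Cs^{k+1}.$$
By Markov's inequality, $\mathbb E[(1+\Gamma_{\sigma,j})^{2k}\mid\mathcal F_T]\le C(\log s)^{2k}$. With (4.2), this gives $\|H(s)\|_2\le Cs^{(4d+2)\varepsilon}(\log s)^k$. Since $\varepsilon$ is arbitrary, the lemma follows. $\square$

Let $N_t(r)$ be the number of particles accepted in $\Lambda_0$ after time $t$ at scale $r$. Let $\beta_t$ be the Lebesgue measure of $\{r\in[1,2]:N_t(r)>0\}$. By Lemma 4.2, any such $r$ lies at most $\omega_{\Lambda_0}(t)$ below $\Psi_{\Lambda_0}(X_t^r)$, and not above it. Hence $\beta_t\le\min(1,H(t)\omega_{\Lambda_0}(t))$, and for every $\varepsilon>0$,
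$$\|\beta_t\|_2\le Ct^{-1/n+\varepsilon}. \tag{4.4}$$

## 5 Proof of Theorems 2.1 and 2.2

Put $\Delta(t)=\rho(\infty)-\rho(t)$. The map $(x,g,s)\mapsto(x/r,g,r^ds)$ preserves the law of the input and turns scale $r$ into scale 1. Therefore
$$\mathbb EN_t(r)=r^{-d}\Delta(r^dt). \tag{5.1}$$

For a finite family $\sigma$, let $v(r)$ and $v_0(r)$ be the $\nu$-measures of $\{f_\sigma\ge r\}$ in $\Lambda_4\times\mathbb M$ and $\Lambda_0\times\mathbb M$ respectively. Put $R=\Psi_{\Lambda_4}(\sigma)$. By the Lipschitz property, with $c$ independent of $\sigma$,
$$v(R-h)\ge ch^n,\qquad 0<h\le3. \tag{5.2}$$

**Lemma 5.1.** *As $h\downarrow0$, either $h^{-n}v(R-h)\to\infty$, or both $h^{-n}v(R-h)$ and $h^{-n}v_0(R-h)$ have finite limits.*

*Proof.* Each maximizer contributes at least $ch^n$ to $v(R-h)$ from within distance $O(h)$ of itself. So the first alternative holds if there are infinitely many maximizers. Suppose there are finitely many.

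Around each one, choose coordinates by projecting $\mathbb O$ onto its tangent space. Then $\Lambda_4\times\mathbb M$ is locally a convex cone with apex $0$, and $\Lambda_0\times\mathbb M$ is locally a cone or empty. For $z$ in the first cone, $(f_\sigma(hz)-R)/h$ is a bounded semialgebraic function of $h$, so it has a limit $F(z)\le0$. By the Lipschitz property the convergence is locally uniform, and $F$ is Lipschitz and positively homogeneous.

If $F$ vanishes at some $z\neq0$, for some maximizer, then $\{F>-1\}$ has infinite volume. Fatou's lemma then gives the first alternative. Otherwise $F(z)\le-c|z|$ at every maximizer, so $\{f_\sigma\ge R-h\}$ lies within $O(h)$ of the maximizers. The rescaled indicator functions converge off the null sets $\{F=-1\}$, and bounded convergence gives the second alternative. $\square$

*Proof of Theorem 2.1.* Let $S$ be the least $s\in\{1,2,4,\dots\}$ for which $\mathcal T_{\Lambda_4}(s)$ fails. This stopping time is our time of stabilization. By Lemma 4.3(a), $P[S>s]\le Cs^{-\delta}$. By Lemma 4.5 and the Cauchy–Schwarz inequality,
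$$\mathbb EH(S)\le\sum_{i\ge0}\|H(2^i)\|_2\,P[S=2^i]^{1/2}<\infty. \tag{5.3}$$

Fix $b\in(1,2]$ and put $W_t=t^{1/n}\int_1^bN_t(r)\,dr$. Since $W_t\le mt^{1/n}\beta_t$, (4.4) gives
$$\mathbb E[W_t;S>t/2]\le Ct^{\delta/4}t^{-\delta/2}\to0. \tag{5.4}$$

Now condition on $\mathcal F_S$. Given $r$, let $\Omega$ be the set of placements centred in $\Lambda_4$ that are available at time $S$. Any two of them overlap. If one of them is centred in $\Lambda_0$, then all are centred in $\Lambda_2$, and no particle centred outside $\Lambda_4$ can block them. The first later input in $\Omega$ is then accepted, and it blocks the rest of $\Omega$. So for $t\ge S$,
$$\mathbb E[N_t(r)\mid\mathcal F_S]=\frac{v_0(r)}{v(r)}\,e^{-(t-S)v(r)}. \tag{5.5}$$
Here $v$ and $v_0$ are computed from $\sigma=X_S^r\cap\Lambda_7$, and the right side means zero if $v_0(r)=0$.

There are at most $H(S)$ different families $\sigma$. By (5.2), on $\{S\le t/2\}$,
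$$\mathbb E[W_t\mid\mathcal F_S]\le H(S)\,t^{1/n}\int_0^\infty e^{-cth^n/2}\,dh=CH(S). \tag{5.6}$$

We claim that $\mathbb E[W_t\mid\mathcal F_S]$ converges almost surely. Split $[1,b]$ into finitely many intervals on which $\sigma$ is constant, and consider one with endpoints $r_1<r_2$. If $R\le r_1$, it contributes nothing. If $R>r_2$, its contribution tends to zero exponentially, by (5.2). If $r_1<R\le r_2$, substitute $r=R-t^{-1/n}h$ in the integral of (5.5). The integrand converges for each $h>0$ by Lemma 5.1, and it is dominated by $e^{-ch^n/2}$. This proves the claim.

By (5.3), (5.4), (5.6) and dominated convergence, $\mathbb EW_t$ has a finite limit. Write it as $c_b\int_1^br^{-d}\,dr$. Since $\Delta$ is non-increasing, (5.1) gives
$$c_b\le\liminf_{t\to\infty}t^{1/n}\Delta(t)\le\limsup_{t\to\infty}t^{1/n}\Delta(t)\le b^{d/n}c_b.$$
Letting $b\downarrow1$ shows that $t^{1/n}\Delta(t)$ has a finite limit $c_*$.

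Finally, $\Delta(t)=\int_t^\infty\phi(s)\,ds$ by the Mecke formula, and $\phi$ is non-increasing. The limit for $\phi$ follows by the monotone density theorem. $\square$

*Proof of Theorem 2.2.* Let $(p,\sigma)$ be a cage. We first check that C2 extends to all of $\mathbb X$. A body of size $\theta>\theta_0$ is the union of the homothetic bodies of size $\theta_0$ that it contains. If it meets $p$ and overlaps no obstacle, one of these must be $p$. Nearby ones then contradict C2.

Multiply all centres by $3/2$, which multiplies $D$ by $3/2$. Translate so that $p$ is centred in the interior of $\Lambda_0$. Let $\sigma'$ be close to $\sigma$, and let $q'_0,\dots,q'_{n_0}$ correspond to the touching obstacles. The differentials in C3 are affinely independent. By the implicit function theorem, the equations $D(p',q_i')=R'$ have a solution $(p',R')\in\mathbb X_0\times\mathbb R$ close to $(p,3/2)$.

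By positive spanning, there are a neighbourhood $\mathcal N$ of $p$ and $c>0$, both independent of $\sigma'$, such that
$$f_{\sigma'}(q)\le R'-c|q-p'|,\qquad q\in\mathcal N. \tag{5.7}$$
This holds first within $\mathbb X_0$. It extends to $\mathbb X$ because increasing the size of $q$ by $\varepsilon$ lowers $f_{\sigma'}(q)$ by at least $c\varepsilon$. By C2 and compactness, there is $\eta>0$ such that $f_\sigma(q)\le3/2-\eta$ whenever $q\notin\mathcal N$ and $D(p,q)\le3/2+\eta$.

With positive probability, the input up to time 1 in a large fixed box consists exactly of a family $\sigma'$ in a prescribed small neighbourhood of $\sigma$. Suppose this happens, and let $r\in(R'-h_0,R')$ with $h_0$ small and fixed. By C1, all of $\sigma'$ is accepted at scale $r$. By (5.7), the set $\Omega$ of placements in $\mathcal N$ available at time 1 is close to $p$, and
$$0<\nu(\Omega)\le C(R'-r)^n.$$
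By the choice of $\eta$, every available placement that overlaps a member of $\Omega$ itself belongs to $\Omega$. So the next input in $\Omega$ is accepted. It arrives after time $t$ with probability at least $\exp(-Ct(R'-r)^n)$. Integrating over $r$ and using (5.1), we get for $t\ge1$
$$\Delta(t)\ge\int_1^2\mathbb EN_t(r)\,dr\ge c\int_0^{h_0}e^{-Cth^n}\,dh\ge ct^{-1/n}.\qquad\square$$

## 6 Extension to finite systems

We use the following form of the Chen–Stein bound [1, Theorem 1]. Let $I_z$ be finitely many indicators, each independent of the family of those outside a neighbourhood $\mathcal N_z\ni z$. Then the total variation distance between $\sum I_z$ and the Poisson law with the same mean is at most
$$2\sum_z\sum_{z'\in\mathcal N_z}\mathbb EI_z\,\mathbb EI_{z'}+2\sum_z\sum_{z'\in\mathcal N_z\setminus\{z\}}\mathbb E[I_zI_{z'}]. \tag{6.1}$$

*Proof of Theorem 2.3.* Put $t=y\lambda^{dn}$, $T=t^\varepsilon$ and $\ell=\lceil T^2\rceil+2$, where $0<4d\varepsilon<\min(\delta/4,1/n)$. Then $\ell=o(\lambda)$.

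Let $G$ be the event that $A(2k,T)$ occurs and that $B_Q(1,T)$ occurs for fewer than $k$ cells of $\Lambda_{2k}$. By (4.1), we can fix $k$ so that $P[G^c]=o(\lambda^{-d})$. On $G$, one of the $k$ shells $\Lambda_{2i+2}\setminus\Lambda_{2i}$, $0\le i<k$, receives no particle after time $T$, whatever the input outside $\Lambda_\ell$. So on $G$, all acceptances in $\Lambda_0$ are determined by the input in $\Lambda_\ell$, by the same rule on the torus as in $\mathbb R^d$.

Let $I_0$ be the indicator that $G$ occurs and that $\Lambda_0$ receives a particle after time $t$. Define $I_z$ by translation. Then $I_z$ depends only on the input in $z+\Lambda_\ell$.

Let $\pi$ be the probability, in $\mathbb R^d$ at scale 1, that two particles are accepted after time $t$, one in $\Lambda_0$ and the other in $\Lambda_{2\ell+1}$. By scaling, for each $r\in[1,2]$, $\pi$ is at most the probability that at scale $r$ two particles are accepted after time $t'=2^{-d}t$, one in a cell $Q\subset[0,2]^d$ and the other in a cell $Q'\subset\Lambda_{4\ell+3}$. In that case $\mathcal T_{Q\cup Q'}(t')$ occurs. Integrate over $r$, and use (4.4) and Lemma 4.3(a):
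$$\pi\le\sum_{Q,Q'}\|\beta_{t'}\|_2\,P[\mathcal T_{Q\cup Q'}(t')]^{1/2}\le C\ell^dt^{-1/n-\delta/4}.$$
Hence $\lambda^d\ell^d\pi\to0$.

It follows that, with probability tending to one, $\sum I_z$ equals the number of particles accepted on the torus after time $t$. By Theorem 2.1,
$$\lambda^d\,\mathbb EI_0=\lambda^d\big(\Delta(t)+O(\pi+P[G^c])\big)\to c_*y^{-1/n}.$$
With $\mathcal N_z=\{z':|z-z'|_\infty\le2\ell+1\}$, the bound (6.1) is $O(\ell^d\lambda^{-d}+\lambda^d\ell^d\pi)$, which tends to zero. $\square$

## 7 Applications

A *spherocylinder* is the set of points within a fixed distance of a segment, its *spine*. In the plane it is also called a discorectangle.

**Theorem 7.1.** *For congruent, randomly oriented particles, (1.1) holds in the following cases:*

*(i) $d=2$ and $K$ is any rectangle, any non-circular ellipse or any non-circular discorectangle, with $n=3$;*

*(ii) $d=3$ and $K$ is any non-spherical spherocylinder, with $n=5$;*

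*(iii) $d=3$ and $K$ is a non-spherical ellipsoid whose ratio of longest to shortest axis is below an absolute constant $\kappa>1$, with $n=5$ for spheroids and $n=6$ otherwise.*

*For random sizes ($\theta_0<1$), (1.1) holds for the same shapes with $n$ increased by one, and for balls in every dimension $d\ge2$ with $n=d+1$.*

By Theorem 2.2 it suffices to construct cages, which we may do in any units. In the final arrangements, each contact is between two ellipsoids, or a vertex and the interior of an edge, or an open spherical cap and an open cap or cylindrical side. Near such a contact $D$ is smooth, by the implicit function theorem. Its differential in $p$ is a negative multiple of the *contact covector* $v\mapsto u\cdot v(x)$, where $x$ is the contact point and $u$ is the contact normal pointing out of $p$.

We start from tight arrangements and loosen them by the following principle.

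**(P)** *Let $\sigma$ satisfy C2, and let $\sigma_\varepsilon\to\sigma$, with no member of $\sigma_\varepsilon$ overlapping $p$. Suppose that, in a fixed neighbourhood of $p$, every $q$ that overlaps no member of $\sigma_\varepsilon$ satisfies inequalities $F_{i,\varepsilon}(q)\ge F_{i,\varepsilon}(p)$. Suppose the $F_{i,\varepsilon}$ converge in $C^1$ to functions whose differentials at $p$ span positively. Then $\sigma_\varepsilon$ satisfies C2 for small $\varepsilon$.*

Indeed, Taylor's formula excludes all $q\ne p$ in a neighbourhood independent of $\varepsilon$, and compactness excludes the rest.

We also use an elementary fact. If $u$ is a unit vector, then
$$0<|w|\le1\ \text{ and }\ u\cdot w>|w|/2\quad\Longrightarrow\quad|w-u|<1. \tag{7.1}$$

### 7.1 Ellipses

Apply a linear map, diagonal in the axes of $p$, that turns $p$ into the unit disc. Every placement in $\mathbb X_0$ becomes an ellipse of area $\pi$, and translates of $p$ become unit discs. Let $\mathbb L$ be the hexagonal lattice whose shortest vectors $u$ have length 1 and arguments $\pm30^\circ$, $\pm90^\circ$, $\pm150^\circ$. Take as obstacles the six unit discs centred at the points $2u$.

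These discs enclose a symmetric open region of area $6\sqrt3-2\pi<5$, which contains no non-zero point of $\mathbb L$. Let $E$ be the interior of an ellipse of area $\pi$ that meets $p$ and overlaps no obstacle. Then $E$ lies in this region. We show that $E$ is the unit disc, which gives C2.

Map $E$ to a unit disc, with centre $y$ say, by a linear map of determinant 1. If $|y|\ge1/2$, then $E\cup(-E)$ has area at least $4\pi/3+\sqrt3/2>5$. Hence $|y|<1/2$. Let $w\neq0$ be in the image of $\mathbb L$, making an angle $\psi$ with $y$. Neither $w$ nor $-w$ lies in the disc, so
$$|w|\ge\sqrt{1-|y|^2}+|y|\,|\cos\psi|.$$
The image lattice has determinant $\sqrt3/2$, and it has a reduced basis $w_1,w_2$ making an angle between $60^\circ$ and $90^\circ$. Thus $|w_1||w_2|\le1$, and
$$|\cos\psi_1|+|\cos\psi_2|\ge|\sin(\psi_1-\psi_2)|\ge\sqrt3/2.$$
Multiplying the two lower bounds gives $1\ge1-|y|^2+\frac34|y|$, so $y=0$.

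Then $|w_1|=|w_2|=1$ and the angle is $60^\circ$, so $\partial E$ contains six points of $\mathbb L$. It cannot contain a point where two obstacles touch. So these are the six points $u$, and $\partial E$ is the unit circle.

Up to positive factors and a fixed linear isomorphism, the contact covector at argument $\psi$ is $(\cos\psi,\sin\psi,\sin2\psi)$. Here we use that $K$ is not a disc. The covectors at $\pm\psi$ and $180^\circ\pm\psi$ sum to zero and have rank 3 for $0<\psi<90^\circ$, so they span positively.

Slide four obstacles around $p$ to these arguments, with $\psi=30^\circ+\varepsilon$. Move the other two outwards to distance $4\sin\psi+\varepsilon$. Now C1 and C3 hold, and C2 holds by (P).

### 7.2 Rectangles

Let $p=[0,a]\times[0,b]$. Its eight neighbours in the rectangular grid satisfy C2. For small $s>0$, shift the top neighbour left, the left one down, the bottom one right and the right one up, each by $s$. Move the corner neighbours outwards by $2s$ in each coordinate. Then C1 holds.

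The obstacles still contain the middle half of each side of $p$. A nearby placement must keep the endpoints of these four segments out of its interior. The corresponding eight covectors span positively, so C2 holds by (P). Fix such an $s$.

Consider the contact points $(a-s,b)$, $(s,0)$, $(0,0)$ and $(a,b)$ of the top, bottom, left and right obstacles. Written as a force and a torque about the origin, their covectors are
$$(0,1,a-s),\qquad(0,-1,-s),\qquad(-1,0,0),\qquad(1,0,-b).$$
They have rank 3, and their combination with weights $b,b,a-2s,a-2s$ vanishes. So they span positively.

Rotate each of these four obstacles about the indicated point by a small angle, so that it touches $p$ only there. Each contact is now between a vertex and the interior of an edge. So C1 and C3 hold, and (P) gives C2.

### 7.3 Spherocylinders

Let $d\in\{2,3\}$, so that $n_0=2d-1$. Let $p$ have radius $1/2$ and spine $[-a e_1,a e_1]$. Let $u$ be the unit vector along $e_1-\varepsilon\sum_{i\ge2}e_i$. Take as obstacles the translates of $p$ by $\pm e_i$, $i\ge2$, and by $\pm(2ae_1+u)$.

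Since $1/\sqrt d>1/2$, we can fix $\varepsilon>0$ so small that C1 holds and every unit vector has inner product greater than $1/2$ with one of $\pm u,\pm e_2,\dots,\pm e_d$. We also require that $u\cdot w>|w|/2$ implies $w\cdot e_1>0$.

Let $z$ be at distance in $(0,1]$ from the spine of $p$. Write $z=z_0+w$, where $z_0$ is the nearest point of the spine. If $\pm w\cdot e_1>0$, then $z_0=\pm ae_1$. So by (7.1), $z$ is at distance less than 1 from the spine of some obstacle. A placement that meets $p$ and overlaps no obstacle therefore has a spine that avoids all such points $z$ and meets the spine of $p$. By connectedness the two spines coincide. This is C2.

A motion of $p$ is described by the velocities $V_\pm$ of the points $\pm ae_1$, subject to $e_1\cdot V_+=e_1\cdot V_-$. Consider the $2d$ covectors
$$u\cdot V_+,\qquad e_i\cdot V_+,\qquad -u\cdot V_-,\qquad -e_i\cdot V_-\qquad(2\le i\le d).$$
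They have rank $2d-1$, and a combination with positive weights equals $e_1\cdot(V_+-V_-)=0$. So they span positively.

For small $\psi>0$, put $u_i=e_i\cos\psi+e_1\sin\psi$. Move the obstacle $p\pm e_i$ slightly, so that its spine is perpendicular to $u_i$ and contains $\pm(ae_1+u_i)$ as an interior point. It now touches $p$ at one point of a cap. As $\psi\to0$, the contact covectors tend to those displayed. So C1 and C3 hold for small $\psi$. Applying (P) to the distances from the ends of the spine of a placement to the points $\pm(ae_1+u)$ and $\pm(ae_1+u_i)$ gives C2.

### 7.4 Balls and nearly spherical ellipsoids

Let $p$ be the ball of diameter 1 centred at the origin. Consider finite sets $Y$ of unit vectors, with mutual distances greater than 1, that contain $d+1$ vectors spanning positively. A regular simplex is an example. Those of maximal cardinality form an open set. So we may choose one such that no hyperplane spanned by its points is at distance exactly $1/2$ from the origin.

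By maximality, every unit vector has inner product at least $1/2$ with some point of $Y$. Every facet of the convex hull of $Y$ is therefore at distance at least $1/2$ from the origin, and hence more than $1/2$. By (7.1), the balls of diameter 1 centred at the points of $Y$ satisfy C2, and they satisfy C1. Move all but the $d+1$ distinguished balls slightly outwards. By (P), the result is a cage.

Finally, let $K$ be an ellipsoid in $\mathbb R^3$, and map $p$ linearly to the same ball. The placements in $\mathbb X_0$ become ellipsoids $x+Gp$, with $G$ positive definite and $\det G=1$. The matrix $G$ is uniformly close to the identity $\mathrm{Id}$ if the axis ratio of $K$ is close to 1.

Take as obstacles the translates of $p$ by the twelve unit vertices $u_i$ of a regular icosahedron. Distinct non-antipodal vertices have inner product $\pm1/\sqrt5$, so C1 holds. Also $\sum u_i\otimes u_i=4\,\mathrm{Id}$, so every unit vector has inner product at least $1/\sqrt3$ with some $u_i$. By (7.1), $p$ is the only ball of diameter 1 that meets $p$ and overlaps no obstacle.

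On the manifold of all pairs $(x,G)$ with $\det G=1$, the differential at $p$ of $D(\cdot,p+u)$ is $-\xi_u$, where
$$\xi_u(z,A)=u\cdot z+\tfrac12\,u\cdot Au,\qquad A=A^{\mathsf T},\quad\operatorname{tr}A=0.$$
The covectors $\xi_{u_i}$ sum to zero. Suppose they all vanish at $(z,A)$. Comparing antipodal vertices gives $z=0$. The six matrices $u_i\otimes u_i$ have a Gram matrix with diagonal entries 1 and other entries $1/5$, so they span the symmetric matrices, and $A=0$. Thus the $\xi_{u_i}$ span positively.

So there is a fixed neighbourhood of $(0,\mathrm{Id})$ in which every other pair overlaps an obstacle. By compactness and the case of balls, C2 holds once the axis ratio is below some absolute constant $\kappa>1$.

The restrictions of the $\xi_{u_i}$ to the tangent space of $\mathbb X_0$ also span positively. Since $u\mapsto\xi_u$ is real analytic, we can perturb the $u_i$ on the sphere so that any $n_0$ of these restrictions are linearly independent. This preserves C1 and positive spanning, and it preserves C2 by (P).

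By Carathéodory's theorem, some $n_0+1$ of the restrictions have the origin in their convex hull. By the linear independence, the origin is interior to that hull. Move the remaining obstacles slightly outwards and apply (P) once more. This gives a cage, and completes the proof of Theorem 7.1. $\square$
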